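\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\smallskip\underline{\bf #1}}

\title[A short proof of single-scale regularity]
{A short proof of single-scale regularity for the five-dimensional stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Yu recently proved that a suitable weak solution of the stationary Navier--Stokes equations in dimension five is regular at $x_0$ once
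\[
\frac1R\int_{B_R(x_0)}|\nabla u|^2\,dx
\]
lies below a universal threshold for one radius $R$. The mean velocity is unrestricted and acts as a large drift. We give a short, elementary proof that uses no estimate for the Oseen system and constructs no comparison solution. Averaging the local energy inequality over the balls of a given radius inside a well-chosen sphere bounds the local variance of $\nabla u$. Integrating the equation along segments parallel to the drift then bounds the mollified velocity at a smaller scale. An induction controls the scaled Dirichlet energy at all small radii, and Struwe's criterion applies.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.}
Stationary Navier--Stokes equations, single-scale regularity, local energy inequality, mollification, induction on scales.

\tableofcontents

\section{Introduction}
\subsection{Background and Main Results}

We study a velocity $u$ and a pressure $p$ that satisfy
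\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
in an open set $\Omega\subset\R^5$.

Partial regularity theory for the Navier--Stokes equations began with the work of Scheffer \cite{Sch76} and Caffarelli, Kohn and Nirenberg \cite{CKN82} on three-dimensional time-dependent flows; see also Lin \cite{Lin98}. For \eqref{NS}, Struwe \cite{St88} proved that a point $x$ is regular if $r^{-1}\int_{B_r(x)}|\nabla u|^2$ is small for \emph{all} small $r$. Kang \cite{Kang04} treated boundary points, and Dong and Strain \cite{DS12} treated dimension six. For an isolated singularity in dimension five, Chen, Wang, Wang, Yang and Yu \cite{CWWYY26} replaced smallness by boundedness.

Criteria that involve only one radius were first obtained under hypotheses on the velocity itself. Jia and \v Sver\'ak \cite{JS18} assumed that $u$ is small in $L^3$, and Cui \cite{Cui23} allowed smaller exponents. The interior gradient criterion of Li and Wang \cite{LW23} in dimension six contains a factor that grows with the average of $|u|$. Li and Yu \cite{LY26} showed that in dimension five the Dirichlet energy of one ball suffices, however large the mean velocity is. Their proof develops Oseen estimates in mixed norms, uniform in the drift. It then builds exact smooth solutions that approximate $u$ with quadratically decreasing errors. We know of no other proof.

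This leads to the following question: {\bf can a large mean velocity be handled directly from the local energy inequality, with no linear theory for the Oseen system?} We show that it can.

\begin{definition}\label{def:sws}
A suitable weak solution in $\Omega$ is a distributional solution of \eqref{NS} with $u\in H^1(\Omega)$ and $p\in L^{3/2}(\Omega)$ such that
\begin{equation}\label{LEI}
2\int_\Omega|\nabla u|^2\phi\,dx\le\int_\Omega\Big[|u|^2\Delta\phi+(|u|^2+2p)\,u\cdot\nabla\phi\Big]dx
\end{equation}
whenever $0\le\phi\in C_c^\infty(\Omega)$. We call $x$ regular if $u\in L^\infty$ near $x$, and singular otherwise.
\end{definition}

The definition in \cite{LY26} also asks that $\nabla p\in L^{6/5}(\Omega)$, which we do not need. We write $(f)_B$ for the mean of $f$ over a ball $B$.

\begin{theorem}\label{thm:main}
There are universal constants $\eps_*,C>0$ with the following property. Let $(u,p)$ be a suitable weak solution in $\Omega$, let $B_R(x_0)\subset\Omega$, and suppose that
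\[
E_0:=\frac1R\int_{B_R(x_0)}|\nabla u|^2\,dx\le\eps_*^2 .
\]
Then every point $x\in B_{R/8}(x_0)$ is regular, and
\begin{equation}\label{morrey}
\frac1r\int_{B_r(x)}|\nabla u|^2\,dy\le C\big(1+r\,|(u)_{B_R(x_0)}|\big)E_0
\qquad\text{for }0<r\le\frac R{16}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:mink}
Let $S$ be the set of singular points of a suitable weak solution that lie in a given compact subset of $\Omega$, and let $S_r$ be its open $r$-neighborhood. Then $|S_r|=o(r^4)$ as $r\to0$. Thus $S$ has zero one-dimensional upper Minkowski content, and its upper Minkowski dimension is at most one.
\end{corollary}

\begin{remark}
The regularity of $x_0$ is \cite[Theorem 1.2]{LY26}, and the corollary is also due to Li and Yu. Our contribution is the proof, which yields \eqref{morrey} along the way. We use no result of \cite{LY26}. The only regularity theorem we quote is Struwe's, and it enters after \eqref{morrey} has been proved.
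\end{remark}

\subsection{Motivation and Outline of Proof}

As in \cite{LY26}, we write $u=ae_1+w$, where $w$ has size $\eps$ in $H^1$ and $a\ge0$ is arbitrary. Viscosity damps an oscillation of wavelength $r$ in time $r^2$, and during that time the drift carries it a distance $ar^2$. The natural length in the direction $e_1$ is therefore
\[
L(r)=r+ar^2 .
\]
We follow two quantities from scale to scale. The first, $m(r)$, is the scale-invariant $C^1$ norm of $w$ mollified at scale $r$. The second, $D(r)$, is the variance of $\nabla u$ on balls of radius $r$, integrated over their centers. If $m\le\delta$ at all dyadic scales from $1$ down to $r$, we prove that
\begin{equation}\label{scheme}
D(r)\le C\eps^2L(r),\qquad m(r/4)\le\tfrac12\,m(r/2)+C(\eps+\delta^2).
\end{equation}
These estimates close an induction in which $\delta$ is a fixed multiple of $\eps$.

For the first estimate, we subtract the energy identity of the mollified velocity from the mollified inequality \eqref{LEI}. The drift and the pressure then appear only inside a divergence. We integrate over a ball whose boundary is a \emph{good sphere}, meaning that its $t$-neighborhood has energy at most $\eps^2t$ for every $t$. The flux through this sphere is $O(\eps^2L(r))$, and the remaining cubic term can be absorbed. For the second estimate, we take the difference of two consecutive mollifications and integrate its equation along a segment of length $L(r)$ parallel to $e_1$. Averaging over this segment cancels the factor $L(r)$ in the first estimate. This is why no constant depends on $a$.

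Several ingredients come from earlier work. Slicing by spheres goes back to Struwe \cite{St88}. Albritton, Barker and Prange \cite{ABP22} combined it with weak--strong uniqueness, and remarked that their method should apply to \eqref{NS} when the full $H^1$ norm is small. Lemma~\ref{lem:balance} is the subgrid energy balance of turbulence theory \cite{Ger92,Ey95}, written for suitable weak solutions. Related uses of mollification appear in \cite{CET94} and, in partial regularity theory, in \cite{Yu26}. Smallness of $m$ is a local smallness condition of $B^{-1}_{\infty,\infty}$ type, and Cheskidov and Shvydkoy \cite{CS10} used such a condition to absorb the nonlinear term. Lemma~\ref{lem:sob} is a known improved Sobolev inequality \cite{GMO97,Le03}.

Section~2 fixes notation and collects standard facts. Sections~3 and~4 prove the two estimates in \eqref{scheme}. Section~5 contains the induction and the proof of the corollary.

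\section{Preliminaries}

We write $B_r=B_r(0)$. The letters $C$ and $c$ denote positive universal constants. A \emph{dyadic} number is an integer power of $2$. For matrices we use the Euclidean norm and the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla\cdot T)_i=\partial_jT_{ij}$. Definition~\ref{def:sws} is invariant under translations, rotations, and the scaling $(u,p)\mapsto(\rho u(\rho\,\cdot),\rho^2p(\rho\,\cdot))$.

For a kernel $\kappa$, put $\kappa_r=r^{-5}\kappa(\cdot/r)$. Let $\eta$ be the standard mollifier, equal to $c\exp(-1/(1-|x|^2))$ in $B_1$ and to zero elsewhere, with $\int\eta=1$. It is radially decreasing, positive in $B_1$, and satisfies $|\nabla\eta|^2\le C\eta$. For a scalar, vector or matrix field $f$, set
\[
\av f_r=\eta_r*f,\qquad \Var_rf=\av{|f|^2}_r-|\av f_r|^2 .
\]
Thus $\Var_rf(x)=\int\eta_r(x-y)|f(y)-\av f_r(x)|^2\,dy$.

\begin{lemma}\label{lem:var}
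If $f\in L^2(B_r(x))$, respectively $f\in H^1(B_r(x))$, then at the point $x$
\begin{gather}
r^2|\nabla\av f_r|^2\le C\Var_rf,\label{var1}\\
\Var_rf\le Cr^2\av{|\nabla f|^2}_r=Cr^2\big(\Var_r\nabla f+|\nabla\av f_r|^2\big).\label{var2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $r=1$ and $x=0$. Since $\nabla\eta$ has mean zero, $|\nabla\av f_1(0)|\le\int|\nabla\eta|\,|f-\av f_1(0)|$. The Cauchy--Schwarz inequality gives \eqref{var1}.

For \eqref{var2} we use a layer-cake argument, as in \cite{DK13}. Each set $K_\lambda=\{\eta>\lambda\}$ with $0<\lambda<\eta(0)$ is a ball in $B_1$, and $\eta(y)\eta(z)\le\eta(0)\min\{\eta(y),\eta(z)\}$. By Poincar\'e's inequality on $K_\lambda$,
\begin{align*}
2\Var_1f(0)&=\iint\eta(y)\eta(z)|f(y)-f(z)|^2\,dy\,dz\\
&\le\eta(0)\int_0^{\eta(0)}\!\iint_{K_\lambda\times K_\lambda}|f(y)-f(z)|^2\,dy\,dz\,d\lambda\\
&\le C\int_0^{\eta(0)}\!\int_{K_\lambda}|\nabla f|^2\,dy\,d\lambda=C\int\eta\,|\nabla f|^2\,dy.\qedhere
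\end{align*}
\end{proof}

\begin{lemma}[Improved Sobolev inequality; cf.~\cite{GMO97,Le03}]\label{lem:sob}
Let $F\in C_c^\infty(\R^5)$ satisfy $\|\av F_t\|_{L^\infty}\le Kt^{-2}$ for every dyadic $t$. Then
\[
\int_{\R^5}|F|^3\,dx\le CK\int_{\R^5}|\nabla F|^2\,dx .
\]
\end{lemma}

\begin{proof}
We use Hedberg's argument \cite{He72}. Assume $F\not\equiv0$, and let $M>0$ be the Hardy--Littlewood maximal function of $|\nabla F|$. Then
\[
|F-\av F_t|\le t\int_0^1\av{|\nabla F|}_{\theta t}\,d\theta\le CtM,
\qquad\text{so}\qquad |F|\le CtM+Kt^{-2}.
\]
At each point, choose a dyadic $t$ within a factor $2$ of $(K/M)^{1/3}$. This gives $|F|^3\le CKM^2$, and $\|M\|_{L^2}\le C\|\nabla F\|_{L^2}$.
\end{proof}

We quote two further results.

\begin{lemma}[Ne\v cas' inequality; see {\cite[Ch.~II, \S1.5]{Sohr}}]\label{lem:necas}
Let $B\subset\R^5$ be a ball, and let $p,T\in L^{3/2}(B)$ satisfy $\nabla p=\nabla\cdot T$ in $B$. Then
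\[
\|p-(p)_B\|_{L^{3/2}(B)}\le C\|T\|_{L^{3/2}(B)} .
\]
By scaling, $C$ does not depend on $B$.
\end{lemma}

\begin{lemma}[Struwe's criterion \cite{St88}]\label{lem:struwe}
There is a universal $\eps_0>0$ such that a suitable weak solution is regular at every point $x\in\Omega$ for which $r^{-1}\int_{B_r(x)}|\nabla u|^2\,dy\le\eps_0$ for all sufficiently small $r$.
\end{lemma}

\section{Uniform estimates for the variance of the gradient}

In this section and the next, $(u,p)$ is a suitable weak solution in $B_2$, and the unit sphere is good. That is, for some $0<\eps\le1$,
\begin{equation}\label{good}
\int_{A_t}|\nabla u|^2\,dx\le\eps^2t\quad\text{for all }t>0,
\qquad A_t:=\big\{x\in B_2:\big||x|-1\big|<t\big\}.
\end{equation}
We also assume that $(u)_{B_2}=ae_1$ with $a\ge0$, and put $w=u-ae_1$. For $0<r\le1$, define $\sigma_r=\Var_r\nabla u$ and
\[
m(r)=\sup_{B_1}\big(r|\av w_r|+r^2|\nabla\av w_r|\big),\qquad
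D(r)=\int_{B_1}\sigma_r\,dx,\qquad L(r)=r+ar^2 .
\]

\subsection{The energy inequality for the variance}

\begin{lemma}\label{lem:balance}
Let $0<r\le\frac14$, $U=\av u_r$ and $\tau=\av{u\otimes u}_r-U\otimes U$. Then $|\tau|\le\Var_ru$ and
\begin{equation}\label{balance}
2\sigma_r\le\Delta\Var_ru-\nabla\cdot J-2\,\tau:\nabla U\qquad\text{in }B_1 .
\end{equation}
Here $J$ is a smooth vector field. With $v=u-U(x)$ and $\bar p=(p)_{B_r(x)}$, its value at $x$ is
\begin{equation}\label{J}
J(x)=\int\eta_r(x-y)\big[\,|v|^2u+2(p-\bar p)\,v\,\big](y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Taking $\phi=\eta_r(x-\cdot)$ in \eqref{LEI} gives
\[
2\av{|\nabla u|^2}_r\le\Delta\av{|u|^2}_r-\nabla\cdot\av{(|u|^2+2p)u}_r .
\]
With $P=\av p_r$, the mollified equations read
\[
-\Delta U+\nabla\cdot(U\otimes U+\tau)+\nabla P=0,\qquad\nabla\cdot U=0 .
\]
Multiplying by $2U$ and using the symmetry of $\tau$, we obtain
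\[
2|\nabla U|^2=\Delta|U|^2-\nabla\cdot\big[(|U|^2+2P)U+2\tau U\big]+2\,\tau:\nabla U .
\]
Subtraction gives \eqref{balance} with
\[
J=\big[\av{|u|^2u}_r-|U|^2U-2\tau U\big]+2\big[\av{pu}_r-PU\big].
\]
Now fix $x$. Expanding $|v|^2=|u|^2-2u\cdot U(x)+|U(x)|^2$ shows that the first bracket equals $\av{|v|^2u}_r$ at $x$. Since $\av v_r(x)=0$, the second bracket equals $\av{(p-\bar p)v}_r$ at $x$. Finally, $\tau(x)=\av{v\otimes v}_r(x)$, so $|\tau|\le\Var_ru$.
\end{proof}

\subsection{The variance estimate inside a good sphere}

\begin{proposition}\label{prop:D}
There is a universal $\delta_0\in(0,1]$ with the following property. Let $\eps\le\delta\le\delta_0$, let $r\le\frac14$ be dyadic, and suppose that $m(t)\le\delta$ for all dyadic $t\in[r,1]$. Then
\[
D(r)\le C\eps^2L(r).
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:balance} and write $D=D(r)$, $L=L(r)$.

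\step{Step 1: the flux through the sphere.}
Let $\Sigma=B_1\setminus B_{1-r}$ and $E(x)=(|\nabla u|^2)_{B_r(x)}$. If $x\in\Sigma$, then $B_r(x)\subset A_{2r}$. Hence \eqref{good} and Fubini's theorem give
\begin{equation}\label{layer}
E\le Cr^{-4}\quad\text{on }\Sigma,\qquad\int_\Sigma E\,dx\le2\eps^2r .
\end{equation}
Fix $x\in\Sigma$, and let $\|\cdot\|_q$ be the $L^q$ norm for the normalized Lebesgue measure on $B_r(x)$. The Sobolev--Poincar\'e inequality and the bound $|U(x)|\le a+\delta/r$ yield
\[
\|v\|_3\le CrE^{1/2}\le Cr^{-1},\qquad\|u\|_3\le a+Cr^{-1}\le Cr^{-2}L .
\]
Since $\nabla p=\nabla\cdot(\nabla u-v\otimes u)$, Lemma~\ref{lem:necas} gives
\[
\|p-\bar p\|_{3/2}\le C\big(E^{1/2}+\|u\|_3\|v\|_3\big)\le Cr^{-1}LE^{1/2}.
\]
By \eqref{J} and H\"older's inequality, $|J|\le CLE$ on $\Sigma$. We also have $\sigma_r\le CE$ and, by \eqref{var2}, $\Var_ru\le Cr^2E$.

Choose $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$, $\phi=1$ on $B_{1-r}$, and $r|\nabla\phi|+r^2|\Delta\phi|\le C$. Multiply \eqref{balance} by $\phi$ and integrate by parts. Since $r\le L$, \eqref{layer} gives
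\begin{align}
2D&\le\int_\Sigma\big(2\sigma_r+|\Delta\phi|\Var_ru+|\nabla\phi||J|\big)\,dx+2\int_{B_1}|\tau||\nabla U|\,dx\notag\\
&\le C\eps^2L+2\int_{B_1}|\tau||\nabla U|\,dx .\label{D1}
\end{align}

\step{Step 2: the cubic term.}
By \eqref{var2} and $r^2|\nabla U|\le\delta$,
\begin{equation}\label{D2}
\int_{B_1}|\tau||\nabla U|\,dx\le C\delta D+Cr^2\int_{B_1}|\nabla U|^3\,dx .
\end{equation}
Let $G=\nabla u$ in $B_{1+r}$ and $G=0$ elsewhere, and put $F=\av G_r\in C_c^\infty(\R^5)$. In $B_1$ we have $F=\nabla U$ and $\Var_rG=\sigma_r$. Outside $B_1$ we have $\Var_rG\le\av{\mathbf 1_{A_r}|G|^2}_r$. Therefore \eqref{var1} and \eqref{good} imply
\begin{equation}\label{gradF}
r^2\int_{\R^5}|\nabla F|^2\,dx\le C\int_{\R^5}\Var_rG\,dx\le C(D+\eps^2r).
\end{equation}

Next, we claim that
\begin{equation}\label{Gt}
\|\av G_t\|_{L^\infty(\R^5)}\le C\delta t^{-2}\qquad\text{for all dyadic }t\ge r .
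\end{equation}
If $B_t(x)\subset B_1$, then $\av G_t(x)=\nabla\av w_t(x)$ and we use $m(t)\le\delta$. Otherwise $B_t(x)\cap B_{1+r}\subset A_{2t}$, and the Cauchy--Schwarz inequality gives
\[
|\av G_t(x)|\le Ct^{-5/2}(2\eps^2t)^{1/2}\le C\delta t^{-2}.
\]
This proves \eqref{Gt}.

Since $\av F_t=\eta_t*\eta_r*G$, we may apply \eqref{Gt} at the scale $\max\{t,r\}$. It follows that $\|\av F_t\|_{L^\infty}\le C\delta t^{-2}$ for every dyadic $t$. Lemma~\ref{lem:sob} and \eqref{gradF} now give
\[
r^2\int_{B_1}|\nabla U|^3\,dx\le C\delta(D+\eps^2r).
\]
Together with \eqref{D1} and \eqref{D2}, this yields $D\le C\eps^2L+C\delta D$. As $D$ is finite, the last term can be absorbed when $\delta_0$ is small.
\end{proof}

\section{Improvement of the mollified velocity}

We now use the momentum equation to bound $m$ at a smaller scale.

\begin{proposition}\label{prop:m}
Let $0<r\le\frac14$ and $d=D(r)/L(r)$. Then
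\[
m(r/4)\le\tfrac12\,m(r/2)+C\big(\eps+d^{1/2}+d+m(r)^2\big).
\]
\end{proposition}

\begin{proof}
Write $L=L(r)$, and set
\[
\psi=\eta_{1/4}-\eta_{1/2},\qquad g=\psi_r*w=\av w_{r/4}-\av w_{r/2},\qquad h=(rg,\,r^2\nabla g).
\]
Then $m(r/4)\le\frac12m(r/2)+\sup_{B_1}|h|$, so it suffices to bound $h$.

\step{Step 1: pointwise bounds.}
The kernel $\psi$ is radial, has mean zero, and is supported in $\overline{B_{1/2}}$. In particular, convolution with $\psi_r$ annihilates affine maps. By Poincar\'e's inequality, for every constant matrix $Q$ and every $x\in\overline{B_1}$,
\begin{equation}\label{gk}
r^{k+1}|\nabla^kg(x)|\le Cr^2\big(|\nabla u-Q|^2\big)_{B_{r/2}(x)}^{1/2},\qquad 0\le k\le3 .
\end{equation}
Taking $Q=0$ and using \eqref{good}, we find that
\begin{equation}\label{hlayer}
|h(x)|\le C\eps\qquad\text{if }1-r\le|x|\le1 .
\end{equation}

For $|x|\le1-r$, put
\[
s(x)=\frac1r\int_{B_{r/4}(x)}\sigma_r\,dz,
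\]
and choose $z\in B_{r/4}(x)$ with $r^4\sigma_r(z)\le Cs(x)$. We have $\eta_r(z-\cdot)\ge cr^{-5}$ on $B_{r/2}(x)$. Hence \eqref{gk} with $Q=\av{\nabla u}_r(z)$ gives
\begin{equation}\label{gs}
r^{k+1}|\nabla^kg(x)|\le Cs(x)^{1/2},\qquad0\le k\le3 .
\end{equation}
The same lower bound and \eqref{var2} give
\begin{equation}\label{ws}
r^2(|w|^2)_{B_{r/2}(x)}\le Cr^2\big(|\av w_r|^2+\Var_rw\big)(z)\le C\big(m(r)^2+s(x)\big).
\end{equation}

\step{Step 2: the derivative along the drift.}
From \eqref{NS},
\[
a\,\partial_1w=\Delta w-\nabla\cdot(w\otimes w)-\nabla p,\qquad-\Delta p=\partial_i\partial_j(w_iw_j).
\]
Let $\Theta$ be the Newtonian potential of $\psi$, so that $-\Delta\Theta=\psi$. Since $\psi$ is radial with mean zero, Newton's theorem shows that the smooth function $\Theta$ vanishes outside $B_{1/2}$. Consequently
\[
\psi_r*p=-r^2\,\Theta_r*\Delta p=(\partial_i\partial_j\Theta)_r*(w_iw_j),
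\]
and $g$ satisfies an equation with no pressure term:
\[
a\,\partial_1g=\Delta g-\nabla\cdot\big[\psi_r*(w\otimes w)\big]-\nabla\big[(\partial_i\partial_j\Theta)_r*(w_iw_j)\big].
\]
Differentiating $k$ times, with $k=0,1$, we obtain
\[
ar^{k+3}|\partial_1\nabla^kg(x)|\le Cr^{k+3}|\nabla^{k+2}g(x)|+Cr^2(|w|^2)_{B_{r/2}(x)} .
\]
By \eqref{gs} and \eqref{ws}, this bounds $ar^2|\partial_1h|$ by $C(s^{1/2}+s+m(r)^2)$. Moreover, \eqref{gs} gives $|h|+r|\partial_1h|\le Cs^{1/2}$. Since $L=r+ar^2$, we conclude that in $\overline{B_{1-r}}$
\begin{equation}\label{ode}
|h|\le Cs^{1/2},\qquad|\partial_1h|\le\frac CL\big(s^{1/2}+s+m(r)^2\big).
\end{equation}

\step{Step 3: integration along a segment.}
Fix $x\in B_{1-r}$. Let $I$ be the closed segment that starts at $x$, runs in the direction $e_1$, and stops when it has length $L$ or reaches $\partial B_{1-r}$, whichever happens first. A line meets a ball of radius $r/4$ in length at most $r/2$. Thus Fubini's theorem and the Cauchy--Schwarz inequality give
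\[
\int_Is\le D(r)=dL,\qquad\int_Is^{1/2}\le d^{1/2}L .
\]
By \eqref{ode}, the oscillation of $h$ on $I$ is at most $C(d^{1/2}+d+m(r)^2)$.

If $I$ has length $L$, then $s\le d$ at some point of $I$, and $|h|\le Cd^{1/2}$ there. Otherwise $I$ ends on $\partial B_{1-r}$, where $|h|\le C\eps$ by \eqref{hlayer}. In both cases
\[
|h(x)|\le C\big(\eps+d^{1/2}+d+m(r)^2\big).
\]
The remaining points of $B_1$ are covered by \eqref{hlayer}.
\end{proof}

\section{Proofs of the main results}
\subsection{The one-scale regularity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $x_0=0$ and $E_0>0$.

\step{Step 1: choice of a good sphere.}
Let $f(t)=\int_{\partial B_t}|\nabla u|^2\,dS$ for $0<t<R$, and $f(t)=0$ otherwise. Then $\int_\R f=RE_0$. By the weak $(1,1)$ inequality, the maximal function of $f$ exceeds a sufficiently large universal multiple of $E_0$ only on a set of measure less than $R/4$. So there is $\rho\in(R/4,R/2)$ such that
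\[
\int_{\rho-t}^{\rho+t}f\le C_1E_0\,t\qquad\text{for all }t>0,
\]
with $C_1$ universal. The rescaled solution $(\rho u(\rho\,\cdot),\rho^2p(\rho\,\cdot))$ is suitable in $B_2$ and satisfies \eqref{good} with $\eps^2=C_1E_0$. We take $\eps_*$ so small that $\eps\le1$. After a rotation, the mean of the rescaled velocity over $B_2$ is $ae_1$, where by Poincar\'e's inequality
\begin{equation}\label{asize}
a=\rho\,|(u)_{B_{2\rho}}|\le\rho\,|(u)_{B_R}|+C .
\end{equation}
From now on, $u$ denotes the rescaled solution.

\step{Step 2: induction on scales.}
Poincar\'e's inequality and \eqref{good} with $t=1$ give $\|w\|_{L^2(B_2)}\le C\eps$. Hence there is a universal $C_0\ge1$ with
\begin{equation}\label{base}
m(t)\le C_0\eps\qquad\text{for }t=1,\tfrac12,\tfrac14,\tfrac18 .
\end{equation}
After enlarging $C_0$, Propositions~\ref{prop:D} and~\ref{prop:m} also give
\begin{equation}\label{ind}
m(r/4)\le\tfrac12\,m(r/2)+C_0(\eps+\delta^2)
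\end{equation}
whenever $r$ and $\delta$ satisfy the hypotheses of Proposition~\ref{prop:D}. Put $\delta=4C_0\eps$, and take $\eps_*$ so small that $\delta\le\delta_0$ and $\delta^2\le\eps$.

Let $r\le\frac14$ be dyadic, and suppose that $m(t)\le\delta$ for all dyadic $t\in[r/2,1]$. For $r=\frac14$ this holds by \eqref{base}. Then \eqref{ind} gives $m(r/4)\le\delta/2+2C_0\eps=\delta$, so the same hypothesis holds with $r/2$ in place of $r$. By induction and Proposition~\ref{prop:D},
\begin{equation}\label{all}
m(r)\le C\eps,\qquad D(r)\le C\eps^2(r+ar^2)\qquad\text{for all dyadic }r\le\tfrac14 .
\end{equation}

\step{Step 3: smallness at all small radii.}
Let $x\in B_{1/2}$, and let $r\le\frac14$ be dyadic. Since $\av{|\nabla u|^2}_r=\sigma_r+|\nabla\av w_r|^2$, \eqref{all} gives
\[
\int_{B_r(x)}|\nabla u|^2\,dy\le\int_{B_{2r}(x)}\av{|\nabla u|^2}_r\,dy\le D(r)+Cr\,m(r)^2\le C\eps^2r(1+ar).
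\]
With a larger constant, the final bound holds for all $0<r\le\frac14$. Scaling back and using \eqref{asize} and $\rho>R/4$, we obtain \eqref{morrey}.

For all sufficiently small $r$, the right side of \eqref{morrey} is at most $2C\eps_*^2$. We finally require that $2C\eps_*^2\le\eps_0$. Lemma~\ref{lem:struwe} then shows that every point of $B_{R/8}(x_0)$ is regular.
\end{proof}

\subsection{Minkowski dimension and content of the singular set}

\begin{proof}[Proof of Corollary~\ref{cor:mink}]
We recall the covering argument, as in \cite{LY26}. Let $r$ be so small that $S_r\subset\Omega$, and let $x_1,\dots,x_N$ be a maximal $2r$-separated subset of $S$. The balls $B_r(x_i)$ are disjoint and lie in $S_r$. By Theorem~\ref{thm:main}, each has Dirichlet energy greater than $\eps_*^2r$. The balls $B_{3r}(x_i)$ cover $S_r$, so
\[
|S_r|\le CNr^5\le C\eps_*^{-2}r^4\int_{S_r}|\nabla u|^2\,dx .
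\]
In particular $|S_r|\to0$. The last integral therefore tends to zero, and $|S_r|=o(r^4)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP22} D. Albritton, T. Barker and C. Prange, \emph{Epsilon regularity for the Navier--Stokes equations via weak-strong uniqueness}, arXiv:2211.16188.

\bibitem{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CWWYY26} Y. Chen, W. Wang, X. Wang, G. Yang and J. Yu, \emph{Critical Morrey rigidity and removable singularities for five-dimensional stationary Navier--Stokes flows}, arXiv:2608.29664.

\bibitem{CS10} A. Cheskidov and R. Shvydkoy, \emph{The regularity of weak solutions of the 3D Navier--Stokes equations in $B^{-1}_{\infty,\infty}$}, Arch. Ration. Mech. Anal. 195 (2010), 159--169.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

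\bibitem{Cui23} X. Cui, \emph{Local $\eps$-regularity criteria for the five dimensional stationary Navier--Stokes equations}, arXiv:2110.12600.

\bibitem{DS12} H. Dong and R. M. Strain, \emph{On partial regularity of steady-state solutions to the 6D Navier--Stokes equations}, Indiana Univ. Math. J. 61 (2012), 2211--2229.

\bibitem{DK13} B. Dyda and M. Kassmann, \emph{On weighted Poincar\'e inequalities}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 721--726.

\bibitem{Ey95} G. L. Eyink, \emph{Local energy flux and the refined similarity hypothesis}, J. Stat. Phys. 78 (1995), 335--351.

\bibitem{GMO97} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.

\bibitem{Ger92} M. Germano, \emph{Turbulence: the filtering approach}, J. Fluid Mech. 238 (1992), 325--336.

\bibitem{He72} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

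\bibitem{JS18} H. Jia and V. \v Sver\'ak, \emph{Asymptotics of stationary Navier Stokes equations in higher dimensions}, Acta Math. Sin. (Engl. Ser.) 34 (2018), 598--611.

\bibitem{Kang04} K. Kang, \emph{On regularity of stationary Stokes and Navier--Stokes equations near boundary}, J. Math. Fluid Mech. 6 (2004), 78--101.

\bibitem{Le03} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LW23} S. Li and W. Wang, \emph{Interior and boundary regularity criteria for the 6D steady Navier--Stokes equations}, arXiv:2110.13791.

\bibitem{LY26} S. Li and J. Yu, \emph{Single-scale regularity from Dirichlet energy for the five-dimensional stationary Navier--Stokes equations}, arXiv:2611.09289.

\bibitem{Lin98} F. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{Sch76} V. Scheffer, \emph{Partial regularity of solutions to the Navier--Stokes equations}, Pacific J. Math. 66 (1976), 535--552.

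\bibitem{Sohr} H. Sohr, \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, Basel, 2001.

\bibitem{St88} M. Struwe, \emph{On partial regularity results for the Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 437--458.

\bibitem{Yu26} R. Yu, \emph{Coarse-grained resolution and pressure--flux work depletion for Navier--Stokes CKN badness}, arXiv:2606.25322.

\end{thebibliography}

\end{document}
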